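\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Pricing Accuracy at a Single Database}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, direct proof of the main theorem of Ghosh and Roth's \emph{Selling Privacy at Auction}: a mechanism that estimates a sum of $n$ private bits to within $\alpha n/4$ imposes privacy loss at least $1/(\alpha n)$ on at least $(1-\alpha)n$ individuals. The proof chooses a database that maximizes a score and compares it with its neighbors. It needs no group privacy lemma, and that one database exhibits the loss of all the individuals at once.

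The original proof implicitly takes $\alpha n$ to be an even integer. Ours covers every integer $\alpha n\ge2$ and every real $\alpha n\ge 9/2$. We separately settle the remaining values, for some of which the statement is false.
\end{abstract}

\section{Introduction}
An analyst who pays people for the use of their data needs to know how much privacy an accurate answer will consume. Ghosh and Roth \cite{GR11} answered this question for counting queries. Writing $\epsilon_i$ for the differential privacy loss of individual $i$, their main result (Theorem 3.1 of \cite{GR11}) asserts the following for $0<\alpha<1$.
\begin{quote}
\textbf{(GR)} Every $\alpha n/4$-accurate mechanism has $\epsilon_i\ge 1/(\alpha n)$ for at least $(1-\alpha)n$ individuals $i$.
\end{quote}
The Laplace mechanism \cite{DMNS06} matches this bound up to constant factors, which is why their market for privacy reduces to a multi-unit procurement auction. In this paper we simplify the proof of (GR).

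\subsection{Privacy Loss at a Single Database}
Accuracy distinguishes databases that are far apart, whereas $\epsilon_i$ concerns databases that are adjacent. The proof in \cite{GR11} connects the two in four steps:
\begin{enumerate}
\item It proves a \emph{group privacy} lemma, by multiplying privacy inequalities along a path of databases.
\item It supposes for contradiction that many individuals have small loss, in order to select a group of them.
\item It uses the pigeonhole principle to arrange that the members of the group hold the same bit.
\item It flips their bits, and shows that the lemma conflicts with accuracy at the two ends of the path.
\end{enumerate}
The third step disappears if one starts from the all-zero database, as is customary in lower bounds for counting. The result is the simplest earlier proof that we know.

We keep the two accuracy estimates from the last step and replace everything else by one maximization. Score a database by the probability that the mechanism reports a small count, times a bonus of $e^{1/(\alpha n)}$ for each bit equal to $1$, allowing at most $\lceil\alpha n/2\rceil$ such bits. By accuracy, the best database stays below this cap. Any further bit would earn the bonus, so it must reduce the probability by at least the same factor. That reduction is the privacy loss we are looking for.

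\subsection{Results}
Theorem \ref{thm:main} proves (GR) directly from the definitions, with the original constants and in both privacy models of \cite{GR11}. Its range of parameters contains the range treated by the original proof, which selects a set of exactly $\alpha n/2$ individuals. The definition of privacy is used once, in the last step.

The conclusion is also stronger than (GR): a single database and a single event witness all of the losses. In addition, the number of individuals improves to more than $(1-\alpha/2)n$, although this gain is also available to the group privacy argument started from the all-zero database.

Section \ref{sec:small}, which the main proof does not use, deals with the remaining values $\alpha n<9/2$, where rounding matters. Altogether, (GR) holds whenever
\[
\alpha n\in[1,2]\cup[m_0,\infty),\qquad m_0=1/\ln(3/2)\approx2.466,
\]
and every other positive value of $\alpha n$ admits a counterexample.

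\subsection{Related Work}
\subsubsection{Markets for Private Data}
The model, the theorem and its consequence for payments are due to Ghosh and Roth \cite{GR11}. Dandekar, Fawaz and Ioannidis \cite{DFI12} extend the trade-off to weighted sums, by bounding the weight of any group whose privacy losses add up to less than $1/2$. Nissim, Vadhan and Xiao \cite{NVX14} strengthen a different result of \cite{GR11}, the impossibility theorem for sensitive valuations, and allow privacy costs to be measured at a particular database. Loss at a fixed database is also the subject of Wang's per-instance privacy \cite{Wang}. Our witness gives a lower bound of that kind.

\subsubsection{Lower Bounds in Differential Privacy}
The group privacy argument is the two-point case of the packing method; see Hardt and Talwar \cite{HT10} and Vadhan's survey \cite{Vad17}. The all-zero starting point and the threshold event that we use are standard in this literature. More recent work on individual privacy parameters obtains minimax bounds for mean estimation from random samples, by Le Cam's method \cite{CMC25,DG26}.

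\subsubsection{Variational Arguments}
Perturbing a function by a multiple of a distance, optimizing, and reading off an inequality in every direction is the idea behind Ekeland's variational principle \cite{Eke74}. After taking logarithms, our argument is a finite instance of that idea, and it needs only the existence of a maximum over a finite set. Exponentially weighted maxima over databases also appear, for a different purpose, in smooth sensitivity \cite{NRS07}. We are not aware of an earlier proof of (GR) along these lines.

\section{Preliminaries}
Each individual $i\in[n]=\{1,\ldots,n\}$ holds a private bit. We identify a database with the set $D\subseteq[n]$ of individuals whose bit is $1$, so the sum to be estimated is $|D|$. The mechanism's estimate on $D$ is a real random variable $\hat s(D)$.

\subsection{Differential Privacy}
\begin{definition}[\cite{DMNS06,GR11}]\label{def:privacy}
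The \emph{privacy loss} $\epsilon_i$ of individual $i$ is the least $\epsilon\ge0$ such that
\[
\Pr[\hat s(D)\in S]\le e^{\epsilon}\Pr[\hat s(D')\in S]
\]
for all events $S$ and all databases $D,D'$ that differ only at $i$. It is $\infty$ if there is no such $\epsilon$.
\end{definition}

\subsection{Mechanism Design}
\begin{definition}[\cite{GR11}]
A mechanism is \emph{$k$-accurate} if $\Pr\bigl[\,\bigl|\hat s(D)-|D|\bigr|\ge k\,\bigr]\le1/3$ for every $D$.
\end{definition}

In \cite{GR11} a mechanism also receives valuations $v_1,\ldots,v_n$ and makes payments. It is \emph{individually rational} if it pays each individual at least her cost $c(v_i,\epsilon_i)$, which we take to be nonnegative and nondecreasing in $\epsilon_i$.

We fix the valuations arbitrarily throughout. In the \emph{insensitive value} model of \cite{GR11}, the privacy loss is then exactly that of Definition \ref{def:privacy}. In the \emph{sensitive value} model, the privacy inequality must also hold when $v_i$ changes, and for events involving the total payment. These requirements can only increase $\epsilon_i$, so our lower bounds apply to both models.

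\section{Bounding the Privacy Loss of Accurate Mechanisms}
From now on we write
\[
m=\alpha n,\qquad t=\lceil m/2\rceil .
\]
The only arithmetic we need is $e^{t/m}<2$. When $m$ is an even integer, this says $\sqrt e<2$. More generally, it follows from $t\le 2m/3$, since $e^2<8$. That inequality holds for $m=2,3,4$, for $9/2\le m\le6$ (where $t=3$), and for $m\ge6$ (where $t\le m/2+1\le 2m/3$).

\begin{theorem}\label{thm:main}
Let $0<\alpha<1$, where $\alpha n$ is an integer at least $2$ or a real number at least $9/2$. For every $\alpha n/4$-accurate mechanism there is a set $H\subseteq[n]$ with:
\begin{enumerate}
\item $\epsilon_i\ge1/(\alpha n)$ for every $i\in H$;
\item $|H|>(1-\alpha/2)n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p(D)=\Pr[\hat s(D)<m/4]$. Among the databases of size at most $t$, choose $D$ to maximize the score $e^{|D|/m}\,p(D)$.

By accuracy, the empty database scores at least $2/3$. On a database of size $t$, an estimate below $m/4$ errs by more than $m/4$, so such a database scores at most $e^{t/m}/3<2/3$. Hence $p(D)>0$ and $|D|\le t-1<m/2$.

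For each $i\notin D$, the database $D\cup\{i\}$ was therefore also a candidate, and maximality gives
\begin{equation}\label{eq:witness}
p(D)\ \ge\ e^{1/m}\,p(D\cup\{i\}).
\end{equation}
Thus $\epsilon_i\ge1/m$, and we may take $H=[n]\setminus D$.
\end{proof}

Neither the database $D$ nor the event $\{\hat s<m/4\}$ in \eqref{eq:witness} depends on $i$. So the bound holds even if each individual's loss is measured only at the one input $D$, in place of her own worst case.

Adding up the costs of the members of $H$, of whom there are at least $n-t+1$, gives a bound on payments as in \cite{GR11}.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}, an individually rational mechanism pays at least the sum of the $n-t+1$ smallest of the numbers $c(v_i,1/(\alpha n))$.
\end{corollary}

\begin{remark}
The proof has a form that needs no condition on $m$. Use the score $2^{|D|/t}p(D)$, and choose a maximizer of least size. A database of size $t$ scores at most $2/3$, which is no more than the empty database does, so again $|D|\le t-1$. It follows, for every $m>0$, that all but at most $t-1$ individuals have $\epsilon_i\ge(\ln2)/t$.
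\end{remark}

\section{Small Values of $\alpha n$}\label{sec:small}
Since (GR) is stated for all $0<\alpha<1$, we finish by examining the values of $m$ left over, none of which is covered by the original proof. Here at most four databases are involved, and we check them by hand. (The inequalities in the second case below also follow from the sharp total variation bounds in \cite{CXY26}.)

\begin{proposition}
Statement (GR) holds when $1\le m\le2$ and when $m_0\le m<9/2$.
\end{proposition}

\begin{proof}
Otherwise, more than $m$ individuals have $\epsilon_i<1/m$. Let $r<e^{1/m}$ be the largest value of $e^{\epsilon_i}$ among them. For $0\le j\le\lfloor m\rfloor+1$, let $P_j$ be the distribution of the estimate on the database consisting of the first $j$ of them. Consecutive distributions agree on every event to within a factor of $r$.

Suppose $1\le m\le2$. Accuracy gives $P_0[\hat s<1/2]\ge2/3$ and $P_2[\hat s>3/2]\ge2/3$. When the true count is $1$, these are disjoint events on which the error exceeds $m/4$. Hence $1/3\ge 4/(3r)$, contradicting $r<e$.

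Suppose $m_0\le m<9/2$, so that $t\in\{2,3\}$. Accuracy at the counts $0$ and $t$ gives
\[
1=P_1[\hat s\ge m/4]+P_1[\hat s<m/4]\le\frac{r+r^{t-1}}3 .
\]
If $t=2$, then $r<e^{1/m_0}=3/2$. If $t=3$, then $m>4$ and $r<e^{1/4}<1.3$. In both cases the right side is less than $1$, a contradiction.
\end{proof}

The values still excluded cannot be recovered, even under the convention of \cite{GR11} that all privacy losses are below $1$.

\begin{proposition}
For every $m\in(0,1)\cup(2,m_0)$, statement (GR) fails for some $n$ and $0<\alpha<1$ with $\alpha n=m$.
\end{proposition}

\begin{proof}
As $(1-\alpha)n>0$, it suffices to give an $m/4$-accurate mechanism with $\epsilon_i<1/m$ for all $i$. Both examples ignore the valuations and pay nothing.

For $m<1$, take $n=1$, and report the true bit with probability $2/3$ and its complement otherwise. This is $m/4$-accurate, and $\epsilon_1=\ln2<1/m$.

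For $2<m<m_0$, take $n=3$ and use the following output probabilities:
\[
\begin{array}{c|ccc}
 & \hat s=1/2 & \hat s=3/2 & \hat s=5/2\\ \hline
|D|=0 & 12/18 & 2/18 & 4/18\\
|D|=1 & 9/18 & 3/18 & 6/18\\
|D|=2 & 6/18 & 3/18 & 9/18\\
|D|=3 & 4/18 & 2/18 & 12/18
\end{array}
\]
In each row, the error is $1/2<m/4$ with probability $2/3$. Vertically adjacent entries differ by a factor of at most $3/2$, so $\epsilon_i\le\ln(3/2)<1/m$ for every $i$.
\end{proof}

\section{Conclusion and Future Directions}
The privacy that an accurate mechanism has to buy can be read off from one extremal database and its neighbors. This suggests two questions:
\begin{enumerate}
\item For large $\alpha n$, what is the largest constant $C$ for which (GR) holds with $C/(\alpha n)$ in place of $1/(\alpha n)$? Is the answer the same if one database must witness all the losses?
\item Packing bounds for many queries compare exponentially many databases. Can a suitable score replace group privacy in those arguments as well?
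\end{enumerate}

\end{document}
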